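\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\mathop{\rm Re}}

\begin{document}

\title{Harmonic Analysis\\
Un chemin court vers les théorèmes d'échantillonnage de Kahane\\
A short route to Kahane's sampling theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Résumé}.

Kahane a évalué la probabilité pour qu'un ensemble aléatoire de fréquences
restitue, par extrapolation minimale, tous les signaux sur $\Z_N$ portés par $T$
points, ou tous ceux que porte un ensemble donné. Nous redémontrons ses résultats,
avec de meilleures bornes. Une identité de convolution dispense de construire un
polynôme dual, et l'inégalité entre une fonction convexe et sa corde remplace les
développements en série.

\vskip2mm

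\noindent\textbf{Abstract}.

Kahane estimated the probability that a random set of frequencies recovers, by
minimal extrapolation, every signal on $\Z_N$ carried by $T$ points, or every
signal carried by a given set. We prove his results again, with better bounds. A
convolution identity removes the need for a dual polynomial, and the inequality
between a convex function and its chord replaces the series expansions.

\vskip4mm

The subject of this note is the three statements T1, T2, T3 of Kahane \cite{K1}.
The main theorem proved there is T2, which includes T1 as its deterministic step;
T3 is announced in \cite{K1} and proved in \cite{K2}. We prove all three from the
definitions, keeping Kahane's notation and labels.

Let $N\ge2$. Times $t\in G$ and frequencies $\omega\in\hat G$ run through two
copies of $\Z_N$. For a signal $x:G\to\mathbb{C}$ and a set $\Omega\subset\hat G$,
write
$$
\chi_t(\omega)=e^{2\pi i\omega t/N},\qquad
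\hat x=\frac1{\sqrt N}\sum_{t\in G}x(t)\overline{\chi_t},\qquad
K(t)=\sum_{\omega\in\Omega}\chi_t(\omega).
$$
Thus $K$ is the idempotent with spectrum $\Omega$, and $K(0)=|\Omega|$. We denote
by $\M$ the mean over $\hat G$; the $\chi_t$ are orthonormal for $\M$. Minimal
extrapolation recovers $x$ from $\hat x|_\Omega$ when

\vskip2mm

$(i)$ \textit{$\|x+z\|_1>\|x\|_1$ whenever $z\ne0$ and $\hat z|_\Omega=0$.}

\vskip2mm

Candès, Romberg and Tao \cite{CRT} proved that $(i)$ is very probable for one
signal carried by $T$ points, if $\Omega$ is random and has size a large enough
multiple of $T\log N$. Kahane asks for many signals at once. If $x$ is carried by
$S$, then $\|x+z\|_1\ge\|x\|_1-\sum_S|z|+\sum_{G\setminus S}|z|$. So $(i)$ holds
for all these $x$ as soon as

\vskip2mm

$(ii)$ \textit{$\sum_S|z|<\sum_{G\setminus S}|z|$ whenever $z\ne0$ and
$\hat z|_\Omega=0$.}

\vskip2mm

His condition $(iii)$, the existence of a dual polynomial for each choice of
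phases on $S$, will not be needed. We go directly to

\vskip2mm

$(iv)$ \textit{$|K(t)|<K(0)/(2T)$ for every $t\neq0$.}

\vskip2mm

If $\hat z|_\Omega=0$, then $K*z=0$, because $K$ and $z$ have disjoint spectra.
Isolating one term of the convolution,
$$
K(0)\,|z(s)|\le\sum_{t\ne s}|K(s-t)|\,|z(t)|\qquad(s\in G).\leqno(1)
$$
Under $(iv)$, and for $z\ne0$, this gives $|z(s)|<\|z\|_1/(2T)$. Any $T$ points
therefore carry less than half the mass of $z$, which is $(ii)$. This is the
classical coherence argument of \cite{DH,GN1}, and it proves the first statement.

\vskip2mm

\textbf{T1.} \textit{Condition $(iv)$ implies $(i)$ for every signal carried by
$T$ points.}

\vskip2mm

From now on, as in \cite{CRT,K1}, each frequency belongs to $\Omega$ with
probability $\tau\in(0,1)$, independently of the others. We use two inequalities.
First, for a real function $g$ on $\hat G$ and $v\ge0$,
$$
\M e^g\le e^{-v}\quad\Longrightarrow\quad
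P\Big(\sum_{\omega\in\Omega}g(\omega)\ge0\Big)\le
\exp\Big(-\frac{\tau Nv}{1+v}\Big).\leqno(2)
$$
Indeed, Markov's inequality bounds this probability by
$\prod_{\omega}(1-\tau+\tau e^{g(\omega)})\le\exp(-\tau N(1-\M e^g))$, and
$e^{-v}\le1/(1+v)$. Second, for $u\ge0$ and $-1\le y\le1$,
$$
e^{uy}\le1+uy+(\cosh u-1)\,y^2+(\sinh u-u)\,y^3.\leqno(3)
$$
Indeed, $(e^{uy}-1-uy)/y^2=\int_0^u(u-r)e^{ry}\,dr$ is convex in $y$, and (3) says
that it lies below its chord on $[-1,1]$.

Let $t$, $2t$, $3t$ be nonzero, let $|\lambda|=1$, and put $f=\Re(\lambda\chi_t)$.
Since $\chi_t$, $\chi_t^2$, $\chi_t^3$ have mean zero, $\M f=\M f^3=0$ and
$\M f^2=\frac12$. Averaging (3) with $y=f$ and $u=2b\geq0$ gives
$$
\M e^{2bf}\le\frac{1+\cosh2b}{2}=\cosh^2b\le e^{b^2}.\leqno(4)
$$
Hence (2) applies with $g=2b(f-b)$ and $v=b^2$:
$$
P\big(\Re\lambda K(t)\ge bK(0)\big)\le
\exp\Big(-\frac{\tau Nb^2}{1+b^2}\Big).\leqno(5)
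$$
If $N$ is prime to $6$, this holds for every $t\ne0$. Let $\nu\ge3$ be an integer,
$a=\cos\frac\pi\nu$ and $b=a/(2T)$. When $(iv)$ fails at $t$, some $\nu$-th root of
unity $\lambda$ satisfies $\Re\lambda K(t)\ge a|K(t)|\ge bK(0)$. As
$|K(-t)|=|K(t)|$, there are $\nu(N-1)/2$ pairs $(\lambda,t)$ to consider. The main
theorem follows.

\vskip2mm

\textbf{T2.} \textit{Let $N\equiv\pm1\pmod 6$, $\nu\ge3$ and $a=\cos\frac\pi\nu$.
Then}
$$
1-P((iv))\le\frac{\nu(N-1)}2\exp\Big(-\frac{\tau Na^2}{4T^2+a^2}\Big).\leqno(6)
$$
\textit{In particular, for $\tau N=4CT^2\log N$, with probability greater than
$1-\nu N^{-d}$, where}
$$
d=C\Big(a^2-\frac{a^4}{T^2}\Big)-1,
$$
\textit{condition $(iv)$ holds and every signal carried by $T$ points
satisfies~$(i)$.}

\vskip2mm

The second assertion is Kahane's. It follows from the first because
$4T^2/(4T^2+a^2)\ge1-a^2/T^2$. For his test values $N=1001$, $T=C=2$, $\nu=10$,
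formula (6) gives $P((iv))>0.96$, where \cite{K1} reports $1/3$, or $3/4$ with
more care. Taking $\nu$ large in (6), we also relax his condition $C>T^2/(T^2-1)$.

\vskip2mm

\noindent\textsc{Corollary of T2}.~--- \textit{Fix $T$ and $C>1+1/(4T^2)$, and let
$\tau N=4CT^2\log N$. Then $P((iv))\to1$ as $N\to\infty$ through the integers prime
to~$6$.}

\vskip2mm

The same three inequalities (1), (2), (3) settle the case of a given set $S$ of
$T$ points, for every $N$. Put $R(t)=\sum_{s\in S\setminus\{t\}}|K(s-t)|$ and
suppose that, for some $\beta\in(0,1)$,

\vskip2mm

$(v)$ \textit{$R<\beta K(0)$ on $S$ and $R<(1-\beta)K(0)$ on $G\setminus S$.}

\vskip2mm

\noindent Conditions of this kind come from \cite{Tr,GN2}. For $z\neq0$ with
$\hat z|_\Omega=0$, summing (1) over $s\in S$ gives
$$
\sum_S|z|\le\frac1{K(0)}\sum_G R\,|z|
<\beta\sum_S|z|+(1-\beta)\sum_{G\setminus S}|z|,
$$
so $(v)$ implies $(ii)$.

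Each value of $R$ has the form $\sum_{t\in D}|K(t)|$, with $0\notin D$ and
$|D|\le T$. Let $\mu\ge3$ be an integer, $c=\cos\frac\pi\mu$ and $b=c\beta$. If this
sum is at least $\beta K(0)$, rounding the phase of each $K(t)$ shows that
$\sum_{\omega\in\Omega}(F(\omega)-b)\ge0$ for one of the at most $\mu^T$ functions
$$
F=\Re\sum_{t\in D}\lambda_t\chi_t,\qquad\lambda_t^\mu=1.
$$
Here $|F|\le T$, $\M F=0$ and, by orthogonality, $\M F^2\le T$. For $u=1$,
inequality (3) implies $e^y\le1+y+(e-2)y^2\le1+y+\frac34y^2$ on $[-1,1]$. Taking
$y=2bF/(3T)$, we get $\M e^y\le1+v\le e^v$ with $v=b^2/(3T)$. So (2) applies to
$g=y-2v=2b(F-b)/(3T)$, and since $b\le1$,
$$
P\Big(\sum_{t\in D}|K(t)|\ge\beta K(0)\Big)\le
\mu^T\exp\Big(-\frac{\tau Nc^2\beta^2}{3T+1}\Big).\leqno(7)
$$
We use (7) at each point of $S$, and with $1-\beta$ in place of $\beta$ at each
other point. This proves the last statement.

\vskip2mm

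\textbf{T3.} \textit{Let $|S|=T$, $C>0$ and $\tau N\ge C(3T+1)\log N$; for instance
$\tau N=4CT\log N$. For $\mu\ge3$, $c=\cos\frac\pi\mu$ and $0<\beta<1$,}
$$
1-P((ii))\le T\mu^TN^{-Cc^2\beta^2}+(N-T)\mu^TN^{-Cc^2(1-\beta)^2}.\leqno(8)
$$
\textit{The same bound holds for the probability that $(i)$ fails for some signal
carried by~$S$.}

\vskip2mm

Kahane's bound, for $\tau N=4CT\log N$, is
$$
T\mu^T\nu N^{-Ca^2\alpha'^2}+(N-T)\mu^T\nu N^{-Ca^2(1-\alpha)^2},\leqno(9)
$$
with $\mu,\nu>1$, $a=\cos\frac\pi\nu$, $\alpha<1$ and
$\alpha'=\alpha-2\sin\frac\pi{2\mu}>0$. (The positivity of $\alpha'$, which forces
$\mu\ge4$, is tacit in \cite{K1} and explicit in \cite{K2}.) To recover it, note
that
$$
\sigma:=\alpha'+(1-\alpha)=1-2\sin\frac\pi{2\mu}\le1-2\sin^2\frac\pi{2\mu}=c,
$$
and choose $\beta=\alpha'/\sigma$. Then $c\beta\ge\alpha'$ and
$c(1-\beta)\ge1-\alpha$, so (8) yields (9), even with $\nu$ and $a$ both replaced
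by~$1$.

If instead $C>1$ and $\beta=(C-1)/(2C)$, then $C\beta^2$ and $C(1-\beta)^2-1$ both
equal $(C-1)^2/(4C)$. A large $\mu$ now gives his asymptotic statement.

\vskip2mm

\noindent\textsc{Corollary of T3}.~--- \textit{Fix $T$, $C>1$ and
$\delta<(C-1)^2/(4C)$. Under the hypotheses of} T3, \textit{$P((ii))=1-O(N^{-\delta})$
as $N\to\infty$.}

\vskip2mm

We end by saying what has been kept and what has been removed. The probabilistic
scheme (rounding of phases, exponential Markov inequality, union bound) is
Kahane's. For T2, his dual polynomial is replaced by (1), and his expansion of the
Laplace transform, with the estimate of its remainder, is replaced by (4).
Inequality (3) is Hoeffding's chord argument \cite{H}, applied after removing the
tangent at $0$ and dividing by $y^2$; polynomial majorants of this sort are
classical in moment problems. The bound $\M e^{2bf}\le e^{b^2}$ itself appears in
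\cite{K3}, where it takes a case-by-case comparison of Taylor coefficients and a
separate argument for the phase. For T3, the proof in \cite{K2} uses a family of
dual polynomials, two successive roundings, and a count of solutions of linear
equations in $\Z_N$ for the moments of every order. Here one rounding and the
second moment suffice. The shortening costs nothing in (6) and (8): the quantities
$4T^2+a^2$ and $3T+1$ stand where the variants V2 and V3 of \cite{K2} are derived
with $4T^2+4a^2$ and $3T+2$.

\end{document}
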